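\documentclass[amsmath,amssymb,aps,prb,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\TT{\mathcal{T}}

\begin{document}

\title{Counting the symmetry sectors of a quantum spectrum with the fewest possible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gap ratio distribution of a compound spectrum is a standard tool for counting unresolved symmetry sectors, but it loses its resolution quickly as their number $m$ grows. We determine how many levels this task really requires. For sectors of Dyson index $\beta$, we prove that the usual gap ratio criteria need at least of order $m^{2\beta+4}$ levels to tell $m$ from $m+1$, that an explicit two-level statistic needs only of order $m^3$, and that no method does better. We obtain the smallest possible error probability exactly at large $m$. For $n$ levels in long windows it is $\Phi(-\frac12\sqrt{J_\beta n/m^3})$, where $\Phi$ is the normal distribution function, $J_2=1$ and $J_1\simeq0.44$. Optimality is proved for exact data with a fixed number of levels per sector and per realization. For $\beta=1,2$ it is also proved for windows of any length, including a single spectrum, when a vanishing fraction of the levels is corrupted. We finally give an estimator with a proven error bound for sectors of unknown and unequal sizes, which uses one spectrum and no unfolding.
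\end{abstract}

\maketitle

\section{Introduction}

A symmetry splits a Hamiltonian into blocks. In a chaotic system each block is expected to follow random matrix theory (RMT) \cite{bgs,mehta}, while different blocks are independent. The spectrum therefore carries information on symmetries that are unknown or too costly to resolve. This idea goes back to the spacing distributions of Rosenzweig and Porter \cite{rp}.

In many-body physics the preferred observable is the ratio $r\in[0,1]$ of two consecutive gaps, which requires no unfolding \cite{oh,atas}. Giraud, Mac\'e, Vernier and Alet \cite{gmva} expressed its distribution $P_m(r)$ for $m$ independent blocks in terms of single-block functions, and evaluated it with a $3\times3$ surmise. They proposed to read the number of sectors from the mean ratio, or from the fraction of ratios below $1/4$. Other surmises \cite{fremling} and an exact treatment of one unitary block \cite{nishigaki} have appeared since.

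Knowing $P_m(r)$ more accurately does not remove the main difficulty, which is that the curves for successive $m$ are very close. Vyas, Tekur and Santhanam \cite{vts} point out that $m=3$ and $m=4$ are already hard to separate. They extend the higher-order ratios of Ref.~\cite{ts} to unequal blocks through an empirical fitting procedure. Other proposals use higher-order spacings \cite{rout} or spectral decimation \cite{he}. It has also long been known that the number of blocks enters the two-level correlations \cite{guhr,winer}. To our knowledge, none of these methods comes with a bound on the probability of returning a wrong number of sectors, and the best achievable performance has not been determined.

In this work we treat the counting of sectors as a statistical decision problem and solve it at large $m$. The likelihood of a compound spectrum is a sum over all assignments of levels to blocks. We show that the likelihood ratio between $m$ and $m+1$ blocks nevertheless reduces to one sum over pairs of levels. This gives both an optimal test and a limit on every other method. Compared with the criteria of Ref.~\cite{gmva}, the number of levels drops from $m^6$ (GOE), $m^8$ (GUE) or $m^{12}$ (GSE) to $m^3$.

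Section~\ref{sec:setting} defines the problem and states the results, and Sec.~\ref{sec:proofs} proves them. Section~\ref{sec:illus} describes what they mean for many-body computations. Section~\ref{sec:summary} discusses earlier work and open questions. Three single-block inequalities are proved in the Appendix.

\section{The setting}
\label{sec:setting}

\subsection{Random matrix ensembles}
\label{sec:rmt}

We describe one sector by the sine process of index $\beta\in\{1,2,4\}$, that is, the bulk limit of the Gaussian ensemble at unit density. Let $\rho^{(k)}$ be its correlation functions and $c^{(k)}$ their connected parts. The two-level cluster function is $Y=-c^{(2)}$. The form factor is $K=1-\hat Y$, where $\hat Y(\tau)=\int Y(x)e^{2\pi i\tau x}dx$. It is even, and positive for $\tau\ne0$. For $\tau\geq0$,
\begin{equation}
K_{\rm GUE}=\min(\tau,1),\qquad
K_{\rm GOE}=\begin{cases}2\tau-\tau\ln(1+2\tau),&\tau\le1,\\ 2-\tau\ln\frac{2\tau+1}{2\tau-1},&\tau\geq1.\end{cases}
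\label{K}
\end{equation}
These two functions are nondecreasing and concave, and satisfy $0\le\tau K'\le K\le1$.

Let $g(s)$ be the probability that an interval of length $s$ is empty. Let $h(s,t)$ be the probability, given a level at $0$, that $[-s,t]$ contains no other level. We use the following standard facts \cite{mehta,forrester}. The letter $C$ denotes constants that may change from line to line.
\begin{itemize}
\item[(i)] $\rho^{(k)}$ is a determinant or a Pfaffian whose entries are functions of $x_i-x_j$. On each half-line these functions are restrictions of entire functions, and each of their derivatives is bounded. By Hadamard's inequality, for a fixed ordering of the points, $\rho^{(k)}$ and its derivatives of any given order are bounded by $C^kk^{k/2}$.
\item[(ii)] For $\beta=1,2$, $c^{(k)}$ is a sum of cyclic products of these entries. Up to sign, the entries are $S(x)=\sin(\pi x)/\pi x$, $S'(x)$ and $\int_0^xS-\frac12{\rm sgn}\,x$. They and their derivatives are $O(1/(1+|x|))$.
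\item[(iii)] At short distance $\rho^{(2)}(x)\simeq A_\beta|x|^\beta$, with $A_1=\pi^2/6$, $A_2=\pi^2/3$ and $A_4=16\pi^4/135$. For three points within a distance $s$, $\rho^{(3)}=O(s^{3\beta})$. At large distance $g(s)\le Ce^{-s^2/C}$ \cite{vv}.
\item[(iv)] On a bounded interval, the sine process is the limit in total variation of the circular ensemble of $N$ points on a circle of length $N$.
\end{itemize}
By (i) and inclusion--exclusion, $g$ and $h$ are entire, and each of their derivatives grows at most like $Ce^{C(s+t)^2}$ for $s,t\geq0$. The functions $g(s)$ and $h(s,s)$ are analytic, nonincreasing and equal to $1$ at the origin, so they never vanish for $s\geq0$.

\subsection{Compound spectrum: the counting problem}

We observe $R$ independent realizations of a spectrum in the window $[0,L]$, without any label on the levels. The index $\beta$ is known. We must decide between two hypotheses:
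\begin{align*}
\PP_0&:\quad m\text{ independent blocks of density }1,\\
\PP_1&:\quad m+1\text{ independent blocks of density }m/(m+1).
\end{align*}
In both cases the mean total number of levels is $n=RLm$.

We also allow for missing and spurious levels, as they occur in spectroscopy \cite{bp}. Each level is kept independently with a known probability $p=1-\epsilon$, and an independent Poisson sequence of density $\epsilon m$ is added. Exact data correspond to $\epsilon=0$.

The error of a decision rule is the average of its two error probabilities. We call $\mathcal E_{\rm opt}$ its minimum over all rules.

\subsection{Summary of the results}
\label{sec:results}

Set $Z(x)=p^2\frac{d}{dx}[xY(x)]$, so that $\hat Z=p^2\tau K'$. We use the same letters for $Y$, $Z$ and for the operators with kernels $Y(x-y)$, $Z(x-y)$ on $L^2[0,L]$. The operator $\Gamma=1-p^2Y$ is invertible, because $Y$ is compact and $K>0$ almost everywhere. Moreover $\Gamma^{-1}-1=p^2Y+p^4Y\Gamma^{-1}Y$ has a bounded kernel. We define
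\begin{equation}
w=\tfrac12\Gamma^{-1}Z\Gamma^{-1},\qquad I=\tfrac12\tr\big[(\Gamma^{-1}Z)^2\big],\qquad\gamma=\frac{RI}{m^2}.
\label{defw}
\end{equation}
For one realization $\xi=\sum_j\delta_{x_j}$, let $\bar\xi$ be $\xi$ minus its mean $m\,dx$, and let
\begin{equation}
T=\frac1{m^2}\iint_{x\ne y}w(x,y)\,\bar\xi(dx)\,\bar\xi(dy).
\label{defT}
\end{equation}
Finally, $\TT$ is the sum of $T-\E_0T$ over the $R$ realizations.

\medskip\noindent\textbf{Result 1 (optimal test).} \emph{There is an absolute constant $c>0$ with the following property. Let $m\to\infty$, with $R\geq1$ arbitrary, in either of two regimes:}
\begin{itemize}
\item[(a)] \emph{$\beta=1,2,4$, exact data, $L$ fixed;}
\item[(b)] \emph{$\beta=1,2$, $m^{-c}\le\epsilon\le\frac12$, $L\geq1$ arbitrary.}
\end{itemize}
\emph{Then, with $\Phi$ the standard normal distribution function,}
\begin{equation}
\mathcal E_{\rm opt}=\Phi\big(-\tfrac12\sqrt\gamma\big)+o(1).
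\label{main}
\end{equation}
\emph{The rule which chooses $m+1$ when $\TT>\gamma/2$ attains this value. For $\beta=1,2$, as $L\to\infty$ with $\epsilon=0$ or $\epsilon\to0$,}
\begin{equation}
\gamma\sim J_\beta\frac{n}{m^3},\qquad J_\beta=\int_0^\infty\Big(\frac{\tau K'(\tau)}{K(\tau)}\Big)^2d\tau .
\label{J}
\end{equation}

In both regimes $I$ is of order $L$. Thus $n\gg m^3$ levels suffice, while for $n\ll m^3$ every method is asymptotically a coin toss. Equation~\eqref{K} gives $J_2=1$ and $J_1\simeq0.44$. An observer can always corrupt the data on purpose, so the performance \eqref{main}--\eqref{J} is also \emph{attainable} from a single exact spectrum.

The second result drops the assumptions of equal sizes, known density and two candidate values. Let $\beta=1,2$, and consider one spectrum $\{E_j\}$ in a window $[0,B]$ with $B\geq2$. Block $i$ has an unknown density $\rho_i(E)$, and becomes a sine process under the map $N_i(E)=\int_0^E\rho_i$. We assume
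\begin{equation}
\rho_i\geq1,\qquad\rho=\sum_{i=1}^m\rho_i\le M,\qquad|\rho_i'|\le A\rho_i/B .
\label{hyp}
\end{equation}
The first condition only fixes the energy unit. The bound $M$ then measures the inverse of the smallest sector fraction.

Take $d=0$ for the GUE and $d=\lceil\log_2B\rceil$ for the GOE. Let $\Pi_d$ be the polynomial of degree $d$ such that
\begin{equation}
\int_0^1s^4(1-s)^3\,\Pi_d(s)\,u(s)\,ds=u(0)\quad\text{for all polynomials $u$ of degree at most $d$}.
\label{repro}
\end{equation}
In particular $\Pi_0=280$. With $\chi(E)=\sqrt{2/B}\sin(\pi E/B)$ on the window and $\chi=0$ outside, define
\begin{equation}
X=\frac\beta2\int_0^1s^3(1-s)^3\,\Pi_d(s)\,\Big|\sum_j\chi(E_j)e^{2\pi isE_j}\Big|^2ds .
\label{defX}
\end{equation}

\noindent\textbf{Result 2 (unequal sectors, no unfolding).} \emph{Under the conditions \eqref{hyp}, the integer $\hat m$ nearest to $X$ satisfies}
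\begin{equation}
\Pr(\hat m\ne m)\le C_A(1+d)^{C}\,\frac{M^2}{B},
\label{res2}
\end{equation}
\emph{where $C_A$ depends only on $A$ and the exponent is absolute.}

\medskip The window holds at most $MB$ levels on average. Of order $M^3$ levels therefore suffice, up to a power of $\ln M$ for the GOE.

The third result concerns the gap ratio. It holds for the exact bulk statistics, with no surmise.

\medskip\noindent\textbf{Result 3 (cost of the gap ratio).} \emph{For $m$ equal blocks and $\beta=1,2,4$, uniformly in $r\in[0,1]$,}
\begin{equation}
P_m(r)=\frac2{(1+r)^2}+\frac{q_\beta(r)}{m^{\beta+1}}+\frac{\tilde q_\beta(r)}{m^{\beta+2}}+O(m^{-\beta-3}),\qquad
q_\beta(r)=2\,\beta!\,A_\beta\frac{(\beta+1)(r+r^\beta)-1-r^{\beta+1}}{(1+r)^{\beta+3}},
\label{res3}
\end{equation}
\emph{with $\tilde q_\beta$ bounded. In regime (a), consider any rule which compares the mean ratio, or the fraction of ratios below $1/4$, with a threshold. If $n=o(m^{2\beta+4})$, its error is at least $\frac14-o(1)$.}

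\medskip Table~\ref{tab} collects the three symmetry classes.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
& GOE & GUE & GSE\\
\hline
$\lim m^{\beta+1}(\langle r\rangle_m-\langle r\rangle_{\rm Poisson})$ & $\frac{\pi^2}3(\frac34-\ln2)$ & $\frac{4\pi^2}3(\frac34-\ln2)$ & $\frac{256\pi^4}{45}(\frac{35}{48}-\ln2)$\\
Levels necessary with gap ratio criteria & $m^6$ & $m^8$ & $m^{12}$\\
Levels necessary and sufficient & $m^3$ & $m^3$ & $m^3$\\
\hline
\end{tabular}
\caption{Deviation of the mean gap ratio from its Poisson value, and order of the number of levels needed to tell $m$ from $m+1$ sectors in regime (a).}
\label{tab}
\end{table}

\section{Analytical results}
\label{sec:proofs}

Result 1 is proved in Secs.~\ref{sec:red}--\ref{sec:const}, Result 2 in Sec.~\ref{sec:unequal} and Result 3 in Sec.~\ref{sec:ratio}.

\subsection{Likelihood ratio and generating functionals}
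\label{sec:red}

By passing to subsequences we may assume that $\gamma$ has a limit in $[0,\infty]$. In both regimes we will find that $\E_1\TT=\gamma(1+o(1))$, and that $\Var\TT=O(\gamma)$ under both hypotheses. Chebyshev's inequality then settles the case $\gamma\to\infty$.

For bounded $\gamma$ it is enough to prove that, under $\PP_0^{\otimes R}$,
\begin{equation}
\TT\text{ is asymptotically }\mathcal N(0,\gamma),\qquad
\frac{d\PP_1^{\otimes R}}{d\PP_0^{\otimes R}}-e^{\TT-\gamma/2}\to0\text{ in probability}.
\label{lan}
\end{equation}
Indeed $\mathcal E_{\rm opt}=\frac12\E_0\min(1,d\PP_1^{\otimes R}/d\PP_0^{\otimes R})$, which gives Eq.~\eqref{main}. By Le Cam's third lemma \cite{vdv}, Eq.~\eqref{lan} implies that $\TT$ is asymptotically $\mathcal N(\gamma,\gamma)$ under $\PP_1^{\otimes R}$. The threshold $\gamma/2$ is then optimal.

We identify a signed measure $\nu$ on configurations with its generating functional
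\begin{equation}
\nu(f)=\int\nu(d\xi)\prod_{x\in\xi}(1+f(x))=\sum_{k\geq0}\frac1{k!}\int\nu_k(x_1,\ldots,x_k)f(x_1)\cdots f(x_k)\,d^kx .
\end{equation}
For a probability law the $\nu_k$ are the correlation functions, and the coefficients of $\ln\nu$ are their connected parts. Superposing independent spectra multiplies the functionals. The \emph{order} of $\nu$ is the smallest $k$ with $\nu_k\ne0$.

If $\xi$ is a union of independent pieces $\zeta_i$, with centered versions $\bar\zeta_i$, then
\begin{equation}
T=\frac1{m^2}\sum_{i,j}W_{ij},\qquad W_{ij}=\iint_{x\ne y}w(x,y)\,\bar\zeta_i(dx)\,\bar\zeta_j(dy).
\label{Wij}
\end{equation}
The variables $W_{ij}$ with $i\le j$ are mutually uncorrelated.

\subsection{Exact data in windows of fixed length}
\label{sec:fixed}

We treat regime (a), and let constants depend on $L$. Put $a=m/(m+1)$. Let $G$ and $G_a$ be the functionals of one block of density $1$ and $a$, so that $\PP_0=G^m$ and $\PP_1=G_a^{m+1}$.

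The norm $\|\nu\|=\sum_k(2L)^k\sup|\nu_k|/k!$ is submultiplicative. Since $f(x)$ is the functional of $\delta_{\{x\}}-\delta_\emptyset$, a series of finite norm defines a measure of total variation $|\nu|_{\rm TV}\le\|\nu\|$. The coefficients of $G_a$ are $a^k\rho^{(k)}(ax)$. By (i), the norms of $G$, $G_a$ and $\Delta=m(G_a-G)$ are therefore bounded uniformly in $m$.

\subsubsection{Smoothing by the other blocks}

We first show that, if $\nu$ has order at least five,
\begin{equation}
|\nu G^j|_{\rm TV}\le C\|\nu\|\,(j+1)^{-5/2}.
\label{smooth}
\end{equation}
Let $Q$ be the law which gives, with equal probabilities, no level or one uniform level. A block is empty with probability $g(L)>0$. It consists of one level at $x$ with probability density $h(x,L-x)\geq h(L,L)>0$. Hence $G\geq\alpha Q$ as measures for some $\alpha>0$, and the same holds for $G_a$. It follows that $G^j$ is a mixture of laws containing a factor $Q^i$, where $i$ is binomial with parameters $j$ and $\alpha$.

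For bounded $u$, the measure $\int u(x)(\delta_{\{x\}}-\delta_\emptyset)dx$ has a density with respect to $Q$ which is centered and bounded by $2L\sup|u|$. In the same way, for a symmetric function $u$ of five variables, $\int uf^{\otimes5}$ describes five copies of $Q$ with a weight. This weight is centered in each copy and bounded by $(2L)^5\sup|u|$.

After multiplication by $Q^i$, we may average the weight over all choices of five copies among $i+5$ without changing the law of the union. Different choices are orthogonal, so the total variation is at most $\binom{i+5}5^{-1/2}(2L)^5\sup|u|$. We apply this to five variables of each $\nu_k$, and bound each remaining variable by a factor $2L$. Summing over $k$ and averaging over $i$ gives Eq.~\eqref{smooth}.

\subsubsection{Expansion of the likelihood ratio}

Write $\PP_1=G_a\sum_j\binom mjm^{-j}\Delta^jG^{m-j}$. The factor $\Delta^j$ has order at least $j$, and $\binom mjm^{-j}\le1/j!$. By Eq.~\eqref{smooth}, the terms with $j\geq5$ have total variation $O(m^{-5/2})$. Up to these terms,
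\begin{equation}
\PP_1-\PP_0=\Psi\,G^{m-4},\qquad\Psi=G_a\sum_{j\le4}\binom mjm^{-j}\Delta^jG^{4-j}-G^4,
\end{equation}
and $\|\Psi\|$ is bounded. The two hypotheses have the same density, so $\Psi$ has order at least two. Its coefficient $\Psi_2$ is the difference of their two-point functions,
\begin{equation}
\Psi_2=m\,[Y(x)-aY(ax)]\longrightarrow Z(x),\qquad x=x_1-x_2,
\label{psi2}
\end{equation}
uniformly on the window.

We now represent $\Psi$ by weights. One block weighted by $\bar\zeta(dx)$ has the functional
\begin{equation}
(1+f(x))\frac{\delta G}{\delta f(x)}-G=(\Gamma f)(x)+O(f^2).
\label{weight}
\end{equation}
For a bounded kernel $w_k$, let $U_k(w_k)$ be the functional of $k$ blocks weighted by $\int w_k\,d\bar\zeta_1\cdots d\bar\zeta_k$. It starts with $\int(\Gamma^{\otimes k}w_k)f^{\otimes k}$, and by (i) its norm is at most $C\sup|w_k|$. As $\Gamma^{-1}$ preserves bounded functions, we can choose bounded kernels $w_2,w_3,w_4$ one after the other so that
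\begin{equation}
\Psi=U_2(w_2)G^2+U_3(w_3)G+U_4(w_4)+\nu,
\end{equation}
where $\nu$ has order at least five and bounded norm. By Eq.~\eqref{psi2}, $w_2\to w$ uniformly. Equation~\eqref{smooth} disposes of $\nu G^{m-4}$.

The term $U_k(w_k)G^{m-k}$ describes $m$ blocks with a weight $S_k$, obtained by averaging the above weight over all $k$-tuples of distinct blocks. By orthogonality $\|S_k\|_2=O(m^{-k/2})$. In Eq.~\eqref{Wij} the terms $i=j$ have a total standard deviation $O(m^{-3/2})$, so $\|S_2-(T-\E_0T)\|_2=o(1/m)$. Taking the conditional expectation given the unlabeled spectrum, we obtain
\begin{equation}
\big|\PP_1-(1+S)\PP_0\big|_{\rm TV}=O(m^{-5/2}),\qquad\E_0S=0,\qquad\|S-(T-\E_0T)\|_2=o(1/m).
\label{onewindow}
\end{equation}

From Eq.~\eqref{Wij}, $\Var_0T\sim2m^{-2}\tr[(w\Gamma)^2]=I/m^2$ and $\Var_1T=O(m^{-2})$. From Eq.~\eqref{psi2}, $\E_1T-\E_0T\sim m^{-2}\tr(wZ)=I/m^2$. We also have $\E_0(T-\E_0T)^4=O(m^{-4})$, since a product of four terms $W_{ij}$ with $i\neq j$ has zero mean unless every index occurs at least twice.

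For bounded $\gamma$ we have $R=O(m^2)$. By Eq.~\eqref{onewindow}, the likelihood ratio of the $R$ realizations then equals $\prod(1+S)$ up to $O(m^{-1/2})$ in $L^1$. The moment bounds give Lyapunov's condition for $\TT$. They also give $\sum S-\TT\to0$, $\sum S^2-\gamma\to0$ and $\max|S|\to0$ in probability. Expanding $\ln(1+S)$ to second order proves Eq.~\eqref{lan}.

\subsection{Windows of arbitrary length}
\label{sec:long}

A single spectrum with $m^3$ levels has $L=m^2$, far beyond the reach of the previous argument. For regime (b) we need an expansion in which each order gains a factor $m^{-1/2}$, with no loss in $L$. In this subsection $O(\cdot)$ is uniform in $L$ and $m$, but may hide a fixed power of $1/\epsilon$. We choose $c$ so small that $O(m^{-1/2})$ still tends to zero.

\subsubsection{A Taylor formula for one block among many}

Let $D_xF(\xi)=F(\xi+\delta_x)-F(\xi)$. We consider observables $F$ bounded by a polynomial in the number of levels, and write
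\[
F_k(x_1,\ldots,x_k)=\E\,D_{x_1}\cdots D_{x_k}F(\xi),\qquad\sigma_F^2=\Var F(\xi).
\]
Suppose that $\xi=\zeta+\eta$ with $\zeta$ and $\eta$ independent, and that $\eta$ contains an independent Poisson sequence of density $\lambda$. Put $\phi(\zeta)=\E_\eta F(\zeta+\eta)$. For a Poisson process one has the identity $\Var F=\sum_{k\geq1}\lambda^k\|F_k\|_2^2/k!$ \cite{lp}. Applying it conditionally on all other levels and using Jensen's inequality, we get for $k\geq1$
\begin{equation}
\|F_k\|_2^2\le\int\E\big(D_{x_1}\cdots D_{x_k}\phi\big)^2d^kx\le k!\,\lambda^{-k}\sigma_F^2 .
\label{fock}
\end{equation}

Suppose also that $\zeta$ satisfies the Poincar\'e inequality
\begin{equation}
\Var u(\zeta)\le C_P\int\E(D_xu)^2dx\quad\text{for all observables }u.
\label{poinc}
\end{equation}
Let $s(\zeta)$ be a square-integrable weight. Let $b_k$ be the coefficients of the formal series $\E[s\prod_{x\in\zeta}(1+f)]/\E[\prod_{x\in\zeta}(1+f)]$. We claim that
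\begin{equation}
\Big|\E[sF]-\sum_{k\le\ell}\frac{\langle b_k,F_k\rangle}{k!}\Big|\le\sqrt{(\ell+1)!}\,\Big(\frac{C_P}\lambda\Big)^{(\ell+1)/2}\|s\|_2\,\sigma_F .
\label{taylor}
\end{equation}

To see this, call polynomial of degree $\ell$ a sum over $k\le\ell$ of bounded functions of $k$ distinct levels. There is such a polynomial $\pi$ with $\E D^k\pi=\E D^k\phi=F_k$ for all $k\le\ell$, because these equations are triangular. The definition of the $b_k$ gives $\E[s\pi]=\sum_{k\le\ell}\langle b_k,\E D^k\pi\rangle/k!$. Each $D^k(\phi-\pi)$ with $k\le\ell$ is centered, and $D^{\ell+1}\pi=0$. Applying Eq.~\eqref{poinc} $\ell+1$ times yields
\[
\E(\phi-\pi)^2\le C_P^{\ell+1}\int\E(D^{\ell+1}\phi)^2 .
\]
Equation~\eqref{fock} and the Cauchy--Schwarz inequality now give Eq.~\eqref{taylor}.

The Appendix proves Eq.~\eqref{poinc}, with $C_P=C/(1-q)$ and uniformly in $L$, for a GOE or GUE block whose levels are kept with probability $q$. For a Poisson sequence it holds with $C_P$ equal to the density \cite{lp}. The constants add under independent superposition.

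\subsubsection{Interpolation between $m$ and $m+1$ blocks}

For $t\in[0,1]$ let $a=m/(m+t)$ and $p_t=p\sqrt{1+(t-t^2)/m}$. We define $\PP_t$ from $m+1$ blocks of density $a$. In $m$ of them levels are kept with probability $p_t$, and in the last one with probability $tp$. We add a Poisson sequence whose density $\lambda_t\geq\epsilon m-1$ brings the total density to $m$. The endpoints of this path are the two hypotheses.

The connected functions of $\PP_t$ are $\kappa_1=m$ and
\begin{equation}
\kappa_k=(mp_t^k+t^kp^k)\,a^kc^{(k)}(ax),\qquad k\geq2 .
\end{equation}
The choice of $p_t$ gives $\kappa_2=-p^2m\,aY(ax)$, hence $\dot\kappa_2=a^2Z(ax)$, where the dot denotes $\partial_t$. By (ii), $|Z(ax)-Z(x)|\le C\min(1/m,1/|x|)$.

For $k=3,4$ we use that $\dot a$ and $\dot p_t$ are $O(1/m)$. Differentiating with respect to $a$ turns one factor of a cyclic product into a bounded function. Thus $|\dot\kappa_k|$ is bounded by a sum of products of $C/(1+|x_i-x_j|)$ along paths through the $k$ points. In $L^2([0,L]^k)$ we conclude that
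\begin{equation}
\dot\kappa_1=0,\qquad\|\dot\kappa_2-Z\|_2=O\big(\sqrt{L/m}\big),\qquad\|\dot\kappa_3\|_2+\|\dot\kappa_4\|_2=O(\sqrt L).
\label{kappa}
\end{equation}

The derivative of $\E_tF$ is a sum over the independent components. The Poisson sequence contributes $\dot\lambda_t\int F_1$. Each block contributes $\E[sF]$, where $s$ is the logarithmic derivative of its law. A change of the density $a$ contributes at most $CL|\dot a|$ to $\|s\|_2$, by Eq.~\eqref{dil} of the Appendix. A change of the retention probability $q$ contributes at most $|\dot q|\sqrt{L/[q(1-q)]}$, as for independent Bernoulli trials. The sum of $\|s\|_2$ over all blocks is therefore $O(L/\sqrt t)$.

We apply Eq.~\eqref{taylor} with $\ell=4$ to each block. The $b_k$ are the derivatives of its connected functions, so together with the Poisson term they add up to $\dot\kappa_k$:
\begin{equation}
\partial_t\E_tF=\sum_{k=2}^4\frac{\langle\dot\kappa_k,F_k\rangle}{k!}+O\big(Lm^{-5/2}t^{-1/2}\big)\sigma_F .
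\end{equation}
Since $\Gamma\le1$, we have $I\geq\frac12\tr Z^2\geq L/C$ with an absolute constant. Bounded $\gamma$ thus implies $RL\le Cm^2$. In that case Eqs.~\eqref{fock} and \eqref{kappa} give
\begin{equation}
\partial_t\E_tF=\tfrac12\langle Z,F_2\rangle+O\big(\sqrt L\,m^{-3/2}t^{-1/2}\big)\sigma_F .
\label{deriv}
\end{equation}

\subsubsection{Identification of the optimal statistic}

We now compute $\Cov_t(T,F)$. In Eq.~\eqref{Wij}, let $\zeta_0$ be the last block. Let each of $\zeta_1,\ldots,\zeta_m$ be one of the other blocks, together with a share $\lambda_t/m$ of the Poisson sequence.

We have $\|w\|_2=O(\sqrt L)$, because $\Gamma\geq1-p^2$. Each $D_xW_{ij}$ is centered, so two applications of Eq.~\eqref{poinc} give $\Var W_{ij}=O(L)$. The $O(m)$ terms with $i=j$ or with an index $0$ thus contribute $O(\sqrt L\,m^{-3/2})\sigma_F$ to the covariance. By symmetry, the other terms give $(1-1/m)\,\E[W_{12}F]$.

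We apply Eq.~\eqref{taylor} with $\ell=2$, $\zeta=\zeta_1+\zeta_2$ and $s=\E[W_{12}|\zeta]$. As in Eq.~\eqref{weight}, $b_0=b_1=0$ and $b_2=2\Gamma_tw\Gamma_t$, where $\Gamma_t$ is the covariance operator of $\zeta_1$. Since $\tau K'$ is bounded, $\Gamma_t-\Gamma=O(1/m)$ in operator norm. Using $2\Gamma w\Gamma=Z$ we find, for every $L\geq1$,
\begin{equation}
\Cov_t(T,F)=\tfrac12\langle Z,F_2\rangle+O\big(\sqrt L\,m^{-3/2}\big)\sigma_F .
\label{cov}
\end{equation}
For $F=T$ one has $F_2=2w/m^2$. One also has $\E_tT=m^{-2}\langle w,\kappa_2\rangle$. Equations~\eqref{cov} and \eqref{kappa} therefore give
\begin{equation}
\Var_t\TT=\gamma(1+o(1)),\qquad\E_t\TT=\gamma(t+o(1)).
\label{mom}
\end{equation}

Now let $\gamma$ be bounded. Equations~\eqref{deriv} and \eqref{cov} have the same leading term for all $F$. By duality, $\dot\PP_t=(T-\E_tT+e_t)\PP_t$, where $e_t$ is centered and $\|e_t\|_2=O(\sqrt L\,m^{-3/2}t^{-1/2})$. The sum of $e_t$ over the $R$ realizations has norm $O(m^{-1/2}t^{-1/2})$, whose integral over $t$ tends to zero.

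Fix $\Lambda>0$. Let $F$ be any function of the $R$ realizations with $|F|\le1$ which vanishes for $|\TT|>\Lambda$. By what precedes and Eq.~\eqref{mom}, $\E_t[Fe^{-t\TT+\gamma t^2/2}]$ is constant in $t$ up to $o(1)$. Equivalently,
\begin{equation}
\E_tF=\E_0\big[Fe^{t\TT-\gamma t^2/2}\big]+o(1),
\label{expfam}
\end{equation}
uniformly in $F$. By Eq.~\eqref{mom}, $\TT$ is tight under every $\PP_t^{\otimes R}$. Take for $F$ the indicator of $|\TT|\le\Lambda$, and let $\Lambda\to\infty$ after $m\to\infty$. Every limit law of $\TT$ under $\PP_0^{\otimes R}$ then has Laplace transform $e^{\gamma t^2/2}$ on $[0,1]$, so it is $\mathcal N(0,\gamma)$. Equation~\eqref{expfam} at $t=1$ gives the second half of Eq.~\eqref{lan}.

\subsection{The constant $J_\beta$}
\label{sec:const}

Let $\beta=1,2$, and write $I_\epsilon$ for $I$. Equation~\eqref{J} amounts to $I_\epsilon/L\to J_\beta$. The noise enters Eq.~\eqref{defw} only by adding $(1-p^2)/p^2$ to the noiseless operator $\Gamma$, so $I_\epsilon$ decreases with $\epsilon$.

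At fixed $\epsilon>0$ we expand $\Gamma^{-1}$ in powers of $p^2Y$. Since $Y\in L^1(\mathbb R)$ and $Z\in L^2(\mathbb R)$, each $L^{-1}\tr(Y^jZY^kZ)$ tends to $\int\hat Y^{j+k}\hat Z^2$, and it is bounded by $\int\hat Z^2$. Hence
\[
\frac{I_\epsilon}L\to\int_0^\infty\Big(\frac{p^2\tau K'}{1-p^2+p^2K}\Big)^2d\tau,
\]
which increases to $J_\beta$ as $\epsilon\to0$.

It remains to bound $I_0$ from above. Let $V$ be the operator on $L^2[0,L]$ with symbol $\hat V=\hat Z^2/K\le K$. The matrix symbol with rows $(K,\hat Z)$ and $(\hat Z,\hat V)$ is positive semidefinite. Taking a Schur complement gives $Z\Gamma^{-1}Z\le V$. For $0<s<1$,
\begin{equation}
2I_0\le\tr(\Gamma^{-1}V)\le\frac1s\big[\ln\det\Gamma-\ln\det(\Gamma-sV)\big]
=\frac1s\sum_{j\geq1}\frac{\tr(Y+sV)^j-\tr Y^j}{j}.
\end{equation}
Jensen's inequality gives $\tr(Y+sV)^j\le L\int(\hat Y+s\hat V)^j$, while $0\le L^{-1}\tr Y^j\to\int\hat Y^j$. Since $\ln K$ is integrable, we obtain
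\[
\limsup_{L\to\infty}\frac{2I_0}L\le-\frac1s\int_{\mathbb R}\ln\Big(1-s\frac{\hat Z^2}{K^2}\Big)d\tau .
\]
The right-hand side tends to $2J_\beta$ as $s\to0$. This completes the proof of Result 1.

\subsection{Sectors of unequal sizes}
\label{sec:unequal}

Here $O(\cdot)$ hides a factor $C_A(1+d)^C$. We may assume $M^2\le B$, since Eq.~\eqref{res2} is otherwise trivial. We extend the $\rho_i$ by constants outside the window.

Equation~\eqref{defX} reads
\[
X=\sum_{j,l}\chi(E_j)\chi(E_l)\varphi(E_j-E_l),\qquad\hat\varphi(s)=\tfrac\beta4|s|^3(1-|s|)^3\Pi_d(|s|)\quad(|s|\le1),
\]
with $\hat\varphi=0$ elsewhere. The polynomial $\Pi_d$ is a Christoffel--Darboux kernel of Jacobi polynomials, so it and its first four derivatives are bounded on $[0,1]$ by a power of $1+d$. The function $\hat\varphi$ is $C^2$, and its third derivative has bounded variation. Hence $\varphi(x)=O((1+|x|)^{-4})$. Also $\int\varphi=\hat\varphi(0)=0$.

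\subsubsection{Mean}

Let $\psi=\chi\rho$, so that $\psi'=O(MB^{-3/2})$. The disconnected part of $\E X$ is
\[
\iint\varphi(E-E')\psi(E)\psi(E')\,dE\,dE'=-\tfrac12\iint\varphi(E-E')[\psi(E)-\psi(E')]^2dE\,dE'=O(M^2/B^2).
\]
The connected part is
\[
\sum_i\int dE\,\chi(E)\rho_i(E)\Big[\chi(E)\varphi(0)-\int dx\,\varphi(x)\,\chi(E+x)\,\rho_i(E+x)\,Y\big(N_i(E+x)-N_i(E)\big)\Big].
\]
We freeze $\chi$ and $\rho_i$ at $E$. We have $N_i(E+x)-N_i(E)=\rho_i(E)\,x\,e^{O(|x|/B)}$, and both $Y(y)$ and $yY'(y)$ are bounded. The bracket therefore changes by $O(\rho_iB^{-3/2})$, and
\begin{equation}
\E X=\int dE\,\chi(E)^2\sum_i\int_{-1}^1\hat\varphi(s)\,\rho_i(E)\,K\big(s/\rho_i(E)\big)\,ds+O(M^2/B).
\end{equation}

For $0\le s\le1\le\rho_i$, Eq.~\eqref{K} gives $\rho_iK(s/\rho_i)=\frac2\beta s\,u_i(s)$. Here $u_i=1$ for the GUE, and $u_i=1-\frac12\ln(1+2s/\rho_i)$ for the GOE. In the second case we expand in powers of $(2s-1)/(\rho_i+1)$, whose modulus is at most $\frac12$. This approximates $u_i$ on $[0,1]$ within $2^{-d}\le1/B$ by a polynomial of degree $d$.

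By Eq.~\eqref{repro}, each block contributes $u_i(0)+O(1/B)=1+O(1/B)$, whatever its density. As $\int\chi^2=1$ and $m\le M$, we conclude that $\E X=m+O(M^2/B)$.

\subsubsection{Variance}

Inequality \eqref{es} of the Appendix is invariant under changes of variable, and extends to unions of independent blocks. It bounds $\Var X$ by the expected sum, over levels, of the squared change of $X$ when that level is removed. For a level at $E$, this change is $\chi(E)^2\varphi(0)+2\chi(E)\Sigma$, where
\[
\Sigma=\sum_{E_l\ne E}\chi(E_l)\varphi(E-E_l).
\]
Given a level at $E$, the mean of $\Sigma$ is $\int\varphi(x)\psi(E+x)dx=O(MB^{-3/2})$, up to a correction $O(B^{-1/2})\int|Y|$ from the block of that level. Its conditional variance is $O(M/B)$, by Eqs.~\eqref{es} and \eqref{pin}. Hence
\[
\Var X=O(M/B)\int\chi^2\rho\,dE=O(M^2/B).
\]
Thus $\E(X-m)^2=O(M^2/B)$, and Markov's inequality proves Result 2.

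\subsection{Ratio distribution $P_m(r)$ at large $m$}
\label{sec:ratio}

\subsubsection{Expansion}

The formula of Ref.~\cite{gmva} holds for arbitrary single-block statistics. We use it with the exact functions $g$ and $h$ of Sec.~\ref{sec:rmt}. For equal blocks of unit density it reads
\begin{equation}
P_m(r)=2\int_0^\infty ds\;s\;\partial_s\partial_t\big[h(s,t)\,g(s+t)^{m-1}\big]_{t=rs}.
\label{gm}
\end{equation}
Write $h=1+(h-1)$. The first term depends only on $s+t$. An integration by parts shows that it contributes exactly $2/(1+r)^2$ for every $m\geq2$. This cancellation is the reason why the gap ratio is so insensitive to $m$.

For the second term, (iii) and the Bonferroni inequalities give
\begin{equation}
h(s,t)-1=-\frac{A_\beta}{\beta+1}\big(s^{\beta+1}+t^{\beta+1}\big)+O\big((s+t)^{\beta+2}\big).
\end{equation}
Its contribution to the integrand of Eq.~\eqref{gm} has the form $\sum_{j=0}^2m^ja_j(s,r)\,g((1+r)s)^{m-3}$. The $a_j$ are smooth, are $O(s^{\beta+j})$ at the origin, and are bounded by $Ce^{Cs^2}$.

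The Gaussian decay of $g$ makes the region $s>1$ exponentially small in $m$. Since $g(s)=1-s+\cdots$, Laplace's method gives an expansion in powers of $1/m$, uniform in $r$. Its first term is
\[
2A_\beta\int_0^\infty s\Big[m(1+r^\beta)s^\beta-\frac{m^2}{\beta+1}(1+r^{\beta+1})s^{\beta+1}\Big]e^{-m(1+r)s}ds=\frac{q_\beta(r)}{m^{\beta+1}} .
\]
This proves Eq.~\eqref{res3}. Integrating $rq_\beta(r)$ gives the first line of Table~\ref{tab}.

As a check, keeping $g\simeq1-s$ instead of $e^{-s}$ replaces $m^{\beta+1}$ by $m(m+1)\cdots(m+\beta)$. At $m=12$ the leading term then gives $\langle r\rangle_m-\langle r\rangle_{\rm Poisson}\simeq1.20\times10^{-3}$, $3.4\times10^{-4}$ and $3.8\times10^{-5}$ for the three classes. The surmise values in Table~I of Ref.~\cite{gmva} are $1.19\times10^{-3}$, $3.4\times10^{-4}$ and $3.5\times10^{-5}$.

\subsubsection{Number of levels}

Let $u(r)$ be either $r$ or the indicator of $r<1/4$. To each level of the window we attach the ratio $r_j$ of its two adjacent gaps. Comparing the average of $u$ with a threshold $\theta\in[0,1]$ amounts to taking the sign of the sum, over realizations, of $\Xi=\sum_j[u(r_j)-\theta]$. We have $\E_0\Xi=Lm(\langle u\rangle_m-\theta)$ and $\E_1\Xi=Lm(\langle u\rangle_{m+1}-\theta)$. By Eq.~\eqref{res3}, these means differ by $O(m^{-\beta-1})$.

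We next show that $\Var\Xi\geq m/C$ under both hypotheses. By Sec.~\ref{sec:fixed}, each block reduces with probability $\alpha/2$ to one uniform level in the window, which we call free. Cut the window into $m$ equal cells. Call a cell good if it contains five free levels and no other level. This has probability at least $\binom m5(\alpha/2m)^5(1-L/m)^m$, which is bounded below.

Condition on everything in the window except the positions of the middle levels of the good cells. These are independent and uniform between their neighbors. Each affects three ratios, which involve only its own cell. The sum of the three values of $u$ has a positive mean conditional variance, which does not depend on $m$ by scale invariance. The two ratios at the ends of the window change $\Xi$ by $O(1)$ only. The variance bound follows.

If $R\le m^{3/2}$, Result 1 shows that every rule has error $\frac12-o(1)$. If $R>m^{3/2}$, the bound $\E\,\Xi^8=O(m^8)$ gives Lyapunov's condition, so the sum over realizations is asymptotically normal under both hypotheses. When $n=o(m^{2\beta+4})$, the difference $O(Rm^{-\beta-1})$ of the two means is negligible compared with either standard deviation, which is at least $\sqrt{Rm/C}$. One of the two error probabilities is then at least $\frac12-o(1)$. This proves Result 3.

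\section{Consequences for quantum many-body computations}
\label{sec:illus}

The clock models studied in Ref.~\cite{gmva} have $Q$ equal GOE sectors, and about $200\,Q$ levels were kept in each disorder realization. This protocol is regime (a) with $L=200$. Within the RMT description, the number of realizations needed to tell $Q$ from $Q+1$ grows at least like $Q^5$ with the mean gap ratio, and like $Q^2$ with the statistic \eqref{defT}. Both use the same eigenvalues and no eigenvectors. At large $m$ and $L$, a success probability of $95\%$ requires $\gamma\simeq10.8$, that is, about $11\,m^3$ levels for the GUE and $25\,m^3$ for the GOE.

The optimal statistic has a simple interpretation. If the ends of the window are ignored, it averages the measured form factor with the weight $\tau K'/K^2$. For the GUE this weight is $1/\tau$ up to the Heisenberg time of one sector, and zero beyond. The useful correlations thus involve levels that are $m$ or more positions apart in the compound spectrum.

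The anyonic chain of Ref.~\cite{gmva} has two unequal sectors. There the mean gap ratio gives the size ratio once two sectors are assumed. Result 2 addresses this assumption directly, since each sector contributes one unit to $X$ whatever its size.

\section{Summary, relation to previous works and perspectives}
\label{sec:summary}

We have determined the smallest error with which $m$ and $m+1$ sectors can be distinguished at large $m$, and a test that attains it. The test needs of order $m^3$ levels, against at least $m^{2\beta+4}$ for the gap ratio criteria. A related estimator counts unequal sectors from one spectrum without unfolding.

\subsection{Relation to previous results}

The closest earlier work is Ref.~\cite{gmva}. Equation~\eqref{gm} and its Poisson limit are taken from it. That work also raised the question of the probability of a correct identification, and studied it numerically for $m=2$ against $m=3$. Our lower bound applies equally to the methods of Refs.~\cite{vts,ts,rout,he}. We have not computed their efficiencies, but none can improve on Eq.~\eqref{main} in regimes (a) and (b). The bound does not concern methods that use more than unlabeled levels, such as the cross form factors of Ref.~\cite{bai}.

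The fact that the slope of the form factor counts sectors is classical \cite{guhr,winer}, and it is the idea behind Eq.~\eqref{defX}. What Result 2 adds is the removal of the GOE curvature and an error bound that is uniform in the unknown densities. The quantity $I$ is the Fisher information of a Gaussian field, and $J_\beta$ has the form given by Whittle \cite{whittle}. The content of Result 1 is that the higher correlations of a compound spectrum add nothing to it, even when a window holds many more levels per sector than there are sectors.

Several tools come from probability theory. The expansion of Sec.~\ref{sec:fixed} is in the spirit of Kerstan's method \cite{kerstan}. The use of a Poincar\'e inequality for one summand in Eq.~\eqref{taylor} is related to the work of Johnson and Barron \cite{jb}. The Appendix relies on a theorem of Anari, Liu, Oveis Gharan and Vinzant \cite{alov}, and its density bound is inspired by Thoma's averaging and maximum principle arguments for Coulomb gases \cite{thoma}.

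\subsection{Perspectives}

Two cases remain open. For exact data in windows that grow rapidly with $m$, we proved that Eqs.~\eqref{main}--\eqref{J} can be attained, but not that they cannot be beaten. A better method would have to lose its advantage when a fraction $m^{-c}$ of the levels is corrupted. For the GSE, the singularity of $K$ at $\tau=1$ makes the integral \eqref{J} diverge. This suggests that fewer than $m^3$ levels suffice in long windows, which we have not proved.

Results 1 and 3 are asymptotic in $m$, and we have made no numerical study of small $m$. All our results assume RMT statistics across the window, which for a physical system means staying below the Thouless energy. It would be interesting to extend the analysis to weakly broken symmetries and to mixtures of symmetry classes.

\appendix
\section{Three inequalities for a single block}

Let $\beta=1,2$. We work with the circular ensemble of $N$ points on a circle of length $N$, and with bounded observables of a fixed window. All constants are independent of $N$, so by (iv) the inequalities pass to the sine process. They extend by truncation to observables of polynomial growth, and by rescaling to densities $a\in[\frac12,1]$.

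\subsection{Removing one level}

We show that
\begin{equation}
\Var F(\zeta)\le\E\sum_{x\in\zeta}\big[F(\zeta)-F(\zeta-\delta_x)\big]^2 .
\label{es}
\end{equation}
Consider a distribution on the $N$-element subsets of a finite set, proportional to a fixed power in $[0,1]$ of the principal minors of a positive semidefinite matrix. Consider also the Markov chain which removes a uniformly chosen element and resamples it from its conditional law. By Theorem~1.1 and Corollary~1.8 of Ref.~\cite{alov} (arXiv numbering), this chain has spectral gap at least $1/N$. Equivalently, $\Var F$ is at most $N$ times the mean conditional variance of $F$ given the $N-1$ remaining points.

On a lattice, the circular ensemble has this form, with the Dirichlet kernel as matrix and the power $\beta/2$. A conditional variance is at most the mean square deviation from $F(\zeta-\delta_x)$. This gives Eq.~\eqref{es} on the lattice. Refining the lattice gives it for continuous $F$, and then for measurable $F$ by approximation. The same proof applies when one level is fixed, with the matrix replaced by a Schur complement.

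Equation~\eqref{es} also holds when each level is kept with probability $q$. Split the variance into the part due to the positions and the part due to the independent choices of kept levels. The first part is bounded by Eq.~\eqref{es} and Jensen's inequality, which give a factor $q^2$ per level. The second is bounded by the Efron--Stein inequality, which gives $q(1-q)$. These add up to $q$, the probability that the level is kept.

\subsection{Adding one level}

We first show that fixing any set $\omega$ of $k$ levels leaves a bounded density for the others:
\begin{equation}
\varrho(x):=\rho^{(k+1)}(x,\omega)/\rho^{(k)}(\omega)\le C .
\label{pin}
\end{equation}
The joint density of the ensemble gives
\[
\varrho(x)=\int|\mathcal A_\eta(x)|^\beta\mu(d\eta),\qquad\mathcal A_\eta(x)=\prod_{y\in\omega\cup\eta}\sin\frac{\pi(x-y)}N .
\]
Here $\eta$ runs over the positions of the $N-k-1$ remaining levels, and $\mu$ is a positive measure independent of $x$. The map $x\mapsto\mathcal A(x)$ is entire of exponential type at most $\pi$, with values in the Banach space $L^\beta(\mu)$. On the real axis its norm is at most $\varrho_*^{1/\beta}$, where $\varrho_*=\max\varrho$.

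By Bernstein's inequality, $\varrho\geq\varrho_*/4$ on an interval $\mathcal J$ of length $1/\pi$ centered at a maximum. Let $n_{\mathcal J}$ count the levels in $\mathcal J$ that are not in $\omega$. Its mean satisfies $\bar n\geq\varrho_*/4\pi$.

By the Phragm\'en--Lindel\"of principle, $\int|\mathcal A_\eta(x+i)|^\beta\mu(d\eta)\le e^{\pi\beta}\varrho_*$. On the other hand $|\sin(u+iv)|^2=\sin^2u+\sinh^2v$. The shift $x\to x+i$ thus increases the modulus of every factor, and by at least $\sqrt2$ when $|x-y|\le1$. Integrating over $x\in\mathcal J$ gives
\[
\E\big[n_{\mathcal J}\,2^{\beta(n_{\mathcal J}-1)/2}\big]\le e^{\pi\beta}\varrho_*/\pi\le4e^{\pi\beta}\bar n .
\]
Jensen's inequality yields $2^{\beta(\bar n-1)/2}\le4e^{\pi\beta}$. This bounds $\bar n$, hence $\varrho_*$, and proves Eq.~\eqref{pin}.

When levels are kept with probability $q<1$, the probability density of observing exactly $\omega$ is $q^k(1-q)^{N-k}\rho^{(k)}(\omega)$. By Eq.~\eqref{pin}, adding a level multiplies it by at most $Cq/(1-q)$. Inserting this in Eq.~\eqref{es} gives
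\begin{equation}
\Var F\le\frac{Cq}{1-q}\int\E(D_xF)^2dx ,
\end{equation}
which is Eq.~\eqref{poinc}.

\subsection{Changing the density}

For an observable of the window $[0,L]$, with $L\geq1$, and a block of density $a$, we show that
\begin{equation}
|\partial_a\E F|\le CL\,(\E F^2)^{1/2}.
\label{dil}
\end{equation}
Let $v(x)=Lv_0(x/L)$, where $v_0$ is smooth, compactly supported and equal to $x$ on $[-2,2]$. For large $N$ this is a vector field on the circle whose flow dilates the window. Write the joint density as $e^{-\mathcal U}$. Its logarithmic derivative along the flow is $s=\sum_j[v(x_j)\partial_j\mathcal U-v'(x_j)]$. Two integrations by parts give
\[
\E s^2=\E\Big[\sum_jv'(x_j)^2+\beta\sum_{j<l}\frac{[v(x_j)-v(x_l)]^2}{(N/\pi)^2\sin^2(\pi(x_j-x_l)/N)}\Big].
\]
Since $\rho^{(2)}\le C$ by Eq.~\eqref{pin}, the two terms are at most $CL$ and $CL^2$. The Cauchy--Schwarz inequality gives Eq.~\eqref{dil} at finite $N$.

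Its form integrated over $a$ passes to the limit $N\to\infty$. By (i) the limiting law is continuously differentiable in $a$, so Eq.~\eqref{dil} itself holds for the sine process. By Jensen's inequality it remains true after levels are removed at random.

\end{document}
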